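\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{Z}_{\ge 0}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Ap{Ap}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\ex{ex}

\begin{document}

\title[On the range of minimal presentation cardinalities]{On the range of minimal presentation cardinalities \\ of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which integers occur as the cardinality of a minimal presentation of a numerical semigroup with multiplicity $m$ and embedding dimension $e$? We answer this question of Elmacioglu, Hilmer, O'Neill, Okandan and Park-Kaufmann for all $e$ and $m$ at once, up to constant and logarithmic factors. We determine the smallest value up to an absolute constant and the largest up to a factor $O((\log m)^3)$, and we show that every integer between our two estimates is attained. The logarithmic factor is not needed when $e$ is bounded or when $m$ is polynomial in $e$. The lower bound holds for all Cohen--Macaulay local rings.
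\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An additive submonoid $S \subseteq \NN$ with finite complement is called a \emph{numerical semigroup}. Its minimal generators are its \emph{atoms}. Their number is the \emph{embedding dimension} $\mathsf e(S)$, and the least of them is the \emph{multiplicity} $\mathsf m(S)$. A \emph{factorization} writes an element of $S$ as a sum of atoms, and a \emph{trade} is a pair of factorizations of one element. A set of trades that generates all the others is a \emph{presentation}. All minimal presentations of $S$ have the same cardinality $\eta(S)$; see~\cite{numerical}. For instance, $S = \langle 4,5,6 \rangle$ has $\eta(S) = 2$, with trades $4 + 6 = 2 \cdot 5$ and $3 \cdot 4 = 2 \cdot 6$.

Elmacioglu, Hilmer, O'Neill, Okandan and Park-Kaufmann posed the following as \cite[Question~1.1]{source}.

\begin{question}\label{q:main}
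What is the set $A(e,m) = \{\eta(S) : \mathsf e(S) = e, \ \mathsf m(S) = m\}$?
\end{question}

The answer is classical for $e \le 3$, so we assume $4 \le e \le m$. Rosales~\cite{rosales} showed that $\binom e2 \in A(e,m)$, and \cite{source} extends this to an interval of at most $e + 1$ values around $\binom e2$. The known lower bounds are $\eta \ge e - 1$, which is attained exactly when $m \ge 2^{e-1}$ (see \cite{watanabe,lizhang}), and $\eta \ge \binom e2 - (m-e)$, from \cite[Theorem~3.4]{source}. These say very little when $e^2 < m < 2^{e-1}$.

At the other end, Elias, Robbiano and Valla~\cite{erv} proved an upper bound for all Cohen--Macaulay local rings. Moscariello and Sammartano~\cite{ms} showed that numerical semigroups attain it when $m - e$ is fixed and $e$ is large, but not when $e$ is fixed and $m$ is large. Their survey~\cite{survey} lists the determination of $\max A(e,m)$ as a central problem. For $e = 4$, all $\eta$ from $6$ to $2 + 2\sqrt m$ are attained \cite[Theorem~6.3]{source}, and $\eta$ is comparable to the type~\cite{chomicz}.

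Our purpose is to describe $A(e,m)$ uniformly in both parameters. Let $s \ge 1$ be the largest integer with $\binom{e+s-2}{s} \le m$, and let $\lambda = \min(s, e-2)$. Then
\begin{equation}\label{eq:lambda}
m \ge \tbinom{2\lambda}{\lambda} \ge 2 \cdot 3^{\lambda - 1},
\end{equation}
so $\lambda \le \log_2 m$. Writing $\log$ for the natural logarithm, define
\begin{align*}
L &= e + \frac{e^2}{\log m} \log\Big(1 + \frac{e}{\log m}\Big), \\
U &= \begin{cases}
\binom{e+s-1}{s+1} + m^{1 + 1/(s+1)} & \text{if } s \le e - 2; \\
m^{1 - 1/(e-2)} & \text{if } s > e - 2.
\end{cases}
\end{align*}

\begin{thm}\label{t:main}
There is an absolute constant $C$ such that the following hold whenever $4 \le e \le m$.
\begin{enumerate}[(a)]
\item Every $\eta \in A(e,m)$ satisfies $L/226 \le \eta \le 37\,U$.
\item The set $A(e,m)$ contains every integer $\eta$ with
\[
\min\Big(100L, \binom e2\Big) \le \eta \le \max\Big(\frac{U}{C\lambda^3}, \binom e2\Big).
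\]
\end{enumerate}
\end{thm}

Thus $\min A(e,m)$ is determined up to an absolute constant, and $\max A(e,m)$ up to a factor $O(\lambda^3)$. We have not been able to remove this factor, but it is bounded if either $e$ or $\log m/\log e$ is bounded. In the second case the theorem takes the following form.

\begin{cor}\label{c:polynomial}
Fix a real number $\alpha \ge 1$, let $k = \lfloor \alpha \rfloor$ and $m = \lceil e^\alpha \rceil$, and let the embedding dimension $e$ tend to infinity. Then $\min A(e,m)$ is within an absolute constant factor of $e^2/\alpha$, and $\max A(e,m)$ has order $e^{\beta}$, where
\[
\beta = \max\Big(k + 1, \ \alpha + \frac{\alpha}{k+1}\Big).
\]
If $k < \alpha < k + \frac1{k+2}$, then $\max A(e,m) \sim e^{k+1}/(k+1)!$, and $A(e,m)$ contains all integers from $\binom e2$ to $(1 - o(1)) \max A(e,m)$.
\end{cor}

Section~\ref{sec:overview} translates the problem into the language of staircases and, along the way, confirms \cite[Conjecture~7.3]{source}. Sections~\ref{sec:lower} and~\ref{sec:upper} prove Theorem~\ref{t:main}(a). For part~(b) we must control $e$, $m$ and $\eta$ exactly and simultaneously, and Section~\ref{sec:coins} builds a tool for this out of the change-making problem. Sections~\ref{sec:intervals} and~\ref{sec:large} give three constructions that together cover the required range. Section~\ref{sec:open} collects some open questions.

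\section{An overview of staircases and outer corners}\label{sec:overview}

Write $\eps_i$ for the $i$-th unit vector, and call the coordinate sum $|z|$ of $z \in \NN^d$ its \emph{length}. A \emph{staircase} is a finite set $\Delta \subset \NN^d$ that is closed downward in the componentwise order. Its \emph{corners} are the minimal elements of $\NN^d \setminus \Delta$, and $b(\Delta)$ is their number.

The \emph{Ap\'ery set} $\Ap(S)$ consists of the least element of $S$ in each residue class modulo $m = \mathsf m(S)$. Suppose each of its elements has only one factorization. Then these factorizations, with the coordinate of $m$ omitted, form a staircase $\Delta$, and $\eta(S) = b(\Delta)$ by \cite[Theorem~1]{rosales}. In the terminology of \cite[Section~2]{source}, the corners are the outer Betti elements of the Kunz nilsemigroup.

\begin{example}
The Ap\'ery set of $S = \langle 7, 13, 29, 51 \rangle$ is $\{0, 13, 26, 39, 52, 29, 51\}$. Its staircase consists of $\eps_2$, $\eps_3$ and $j\eps_1$ for $0 \le j \le 4$. The corners are $5\eps_1$ and the five vectors of length $2$ other than $2\eps_1$, so $\eta(S) = 6$.
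\end{example}

A \emph{preference order} is a total order on $\NN^d$ compatible with addition. Fix residues $\gamma_1, \ldots, \gamma_d$ generating $\ZZ_m$, positive real weights $w_1, \ldots, w_d$, and a preference order. In each fiber of the map $z \mapsto \sum z_i \gamma_i$, choose the vector of least weight $w \cdot z$, breaking ties by the preference order. If $z' \le z$ and $z'$ is not chosen, then neither is $z$. Hence the $m$ chosen vectors form a staircase, which we call the \emph{staircase of these data}. It is the set of standard monomials of an initial ideal of a lattice ideal, as in~\cite{swz}. We write $\bar z$ for the chosen vector in the fiber of $z$.

\begin{lemma}\label{l:realize}
If the staircase $\Delta$ of some such data contains $\eps_1, \ldots, \eps_d$, then $b(\Delta) \in A(d+1,m)$. This value is attained by a semigroup whose Ap\'ery elements all factor uniquely.
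\end{lemma}

\begin{proof}
Comparing first by weight and then by preference is a monomial order. On any finite set, a monomial order is induced by a positive integer weight vector (see \cite[Chapter~1]{sturmfels}). So there is $v \in \ZZ_{>0}^d$ with $v \cdot c > v \cdot \bar c$ for every corner $c$. Regard each $\gamma_i$ as an integer in $[1,m-1]$, put $n_i = K v_i m + \gamma_i$, and let $S = \langle m, n_1, \ldots, n_d \rangle$.

For large $K$, the difference $n \cdot c - n \cdot \bar c$ is a positive multiple of $m$ for each corner $c$. Hence every expression of an element of $\Ap(S)$ in terms of the $n_i$ lies in $\Delta$. Since $|\Ap(S)| = m = |\Delta|$, the map $z \mapsto n \cdot z$ is a bijection $\Delta \to \Ap(S)$, and these expressions are unique. In particular, the $n_i$ are distinct atoms, all larger than $m$.
\end{proof}

\begin{lemma}\label{l:degenerate}
Let $S$ have atoms $m < n_1 < \cdots < n_d$. Let $\Delta$ be the staircase of the residues $n_i \bmod m$, the weights $n_i$, and any preference order. Then $\Delta$ contains all unit vectors, $\eta(S) \le b(\Delta)$, and at most one corner of $\Delta$ has no zero coordinate.
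\end{lemma}

\begin{proof}
Each $n_i$ lies in $\Ap(S)$ and factors uniquely, so $\eps_i \in \Delta$. Each corner $c$ gives a trade $(0,c) \sim (j,\bar c)$ with $j \ge 0$. Applied from left to right, these trades lower the last $d$ coordinates in a monomial order. They therefore carry every factorization to one of the form $(j,z)$ with $z \in \Delta$. Each element of $S$ has only one such factorization, so these trades form a presentation.

The vectors $c$ and $\bar c$ have disjoint supports, since otherwise some $c - \eps_i$ and $\bar c - \eps_i$ would be distinct elements of $\Delta$ in one fiber. So if $c$ has no zero coordinate, then $\bar c = 0$, and $c - \eps_1$ is the element of $\Delta$ with residue $-n_1$. This determines~$c$.
\end{proof}

Together, the two lemmas prove \cite[Conjecture~7.3]{source}.

\begin{cor}
The value $\max A(e,m)$ is attained by a numerical semigroup in which every element of the Ap\'ery set has a unique factorization.
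\end{cor}

\section{A lower bound in every multiplicity}\label{sec:lower}

In this section, we show that few relations force a large multiplicity. Inequality~\eqref{eq:gs} below is a standard kind of count, a commutative analogue of the Golod--Shafarevich inequality~\cite{gs}. Its left side is the series studied by Fr\"oberg~\cite{froberg}.

\begin{thm}\label{t:lower}
Let $(Q,\mathfrak n)$ be a regular local ring of dimension $d \ge 1$. Let $I \subseteq \mathfrak n^2$ be an ideal generated by $\eta$ elements such that $Q/I$ has finite length $m$. Then
\[
\log m \ge \frac{d^2}{21\eta} \log\frac{2\eta}{d}.
\]
\end{thm}

\begin{proof}
Let $H(t) = \sum_j h_j t^j$, where $h_j$ is the length of $(I + \mathfrak n^j)/(I + \mathfrak n^{j+1})$. Filter $Q/\mathfrak n^{N+1}$ by the images of the powers $I^i$. The $i$-th quotient is generated by $\binom{\eta+i-1}{i}$ elements. It is killed by $I + \mathfrak n^{N-2i+1}$ if $2i \le N$, and it vanishes otherwise. Hence
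\[
\binom{d+N}{d} \le \sum_{2i + j \le N} \binom{\eta+i-1}{i} h_j.
\]
Multiplying by $t^N$ and summing over $N$ gives the first inequality in
\begin{equation}\label{eq:gs}
\frac{(1-t^2)^\eta}{(1-t)^d} \le H(t) \le \frac1{(1-t)^d} \qquad \text{for } 0 < t < 1.
\end{equation}
The second holds because $h_j \le \binom{d+j-1}{j}$.

Put $\mu = d^2/\eta$ and $t = d/(2\eta)$. Krull's height theorem gives $\eta \ge d$, so $t \le 1/2$. Using $x \le -\log(1-x) \le x/(1-x)$, we obtain
\[
\log H(t) \ge dt - \tfrac43 \eta t^2 = \frac\mu6
\qquad \text{and} \qquad
\log H(t/12) \le \frac{24}{23} \cdot \frac{dt}{12} = \frac\mu{23}.
\]
Since $H$ has non-negative coefficients, $\log H(x)$ is a convex function of $\log x$. Therefore
\[
\log m = \log H(1) \ge \frac{\mu/6 - \mu/23}{\log 12} \log\frac1t \ge \frac{\mu}{21} \log\frac{2\eta}{d}. \qedhere
\]
\end{proof}

\begin{cor}\label{c:lower}
Every $\eta \in A(e,m)$ satisfies $\eta \ge L/226$.
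\end{cor}

\begin{proof}
Let $d = e - 1$. The quotient of the semigroup ring $\mathbb Q[[t^a : a \in S]]$ by $t^m$ has length $m$. It is a quotient of $\mathbb Q[[x_1, \ldots, x_d]]$ by $\eta$ elements of order at least $2$, so Theorem~\ref{t:lower} applies.

Put $x = \eta/d \ge 1$ and $y = e/\log m$. Since $d \ge 3e/4$, the theorem gives $28x \ge y \log 2x$. Then $y \le 41x$, so $1 + y \le (2x)^6$ and $y \log(1+y) \le 168x$. Thus $L = e(1 + y\log(1+y)) \le 169ex \le 226\eta$.
\end{proof}

\begin{remark}
Theorem~\ref{t:lower} also bounds the multiplicity of any complete Cohen--Macaulay local ring with embedding codimension $d$ and $\eta$ defining relations: make the residue field infinite and divide by a minimal reduction. By Corollary~\ref{c:few} below, numerical semigroup rings thus have the fewest possible relations among all such rings, up to an absolute constant factor.
\end{remark}

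\section{An upper bound in every embedding dimension}\label{sec:upper}

The next lemma gives two weaker but more convenient forms of the bound of~\cite{erv} for monomial ideals. We include a direct proof.

\begin{lemma}\label{l:count}
For every staircase $\Delta \subset \NN^n$, possibly empty, and every integer $R \ge 1$,
\[
b(\Delta) \le \binom{n-1+R}{R} + \min\Big( |\Delta|^{1+1/R}, \ \frac{(n-1)|\Delta|}{R+1} \Big).
\]
\end{lemma}

\begin{proof}
Let $h_j$ and $c_j$ count the elements and the corners of length $j$. The elements of length $R$ and the corners of length at most $R$ form an antichain. Deleting the last coordinate is injective on an antichain, so
\[
h_R + c_0 + \cdots + c_R \le \tbinom{n-1+R}{R}.
\]

Write each vector as a non-decreasing word in the letters $1, \ldots, n$. Deleting any letter from a corner of length $j+1$ gives an element of $\Delta$ of length $j$. The Loomis--Whitney inequality~\cite{lw} says that a finite set in $\ZZ^{j+1}$ whose $j + 1$ projections to coordinate hyperplanes each have size at most $h$ has size at most $h^{1+1/j}$. So $c_{j+1} \le h_j^{1+1/j}$, and summing over $j \ge R$ gives the first bound.

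Now let each $z \in \Delta$ of length $j$ send mass $z_i + 1$ to $z + \eps_i$ for every $i$. The total mass sent is $(j+n)h_j$, and each element or corner of length $j+1$ receives $j+1$. Hence $c_{j+1} \le h_j - h_{j+1} + \frac{n-1}{j+1} h_j$. Summing over $j \ge R$ gives the second bound.
\end{proof}

\begin{thm}\label{t:upper}
Every $\eta \in A(e,m)$ satisfies $\eta \le U$ if $s \le e-2$, and $\eta \le 37\,U$ if $s > e - 2$.
\end{thm}

\begin{proof}
Let $\Delta \subset \NN^{e-1}$ be as in Lemma~\ref{l:degenerate}. The first claim is Lemma~\ref{l:count} with $R = s+1$.

Suppose $s > n$, where $n = e-2$. For each $i \in [1, n+1]$, consider the vectors whose first zero coordinate is the $i$-th. Identify them with $\NN^n$ by deleting that coordinate and subtracting $1$ from the earlier ones. Those lying in $\Delta$ form a staircase $\Delta_i$, and those that are corners of $\Delta$ are corners of $\Delta_i$. We have $\sum_i |\Delta_i| \le m$, and at most one corner of $\Delta$ has been missed. With $R = \lfloor s/2 \rfloor$, Lemma~\ref{l:count} gives
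\[
\eta \le 1 + (n+1) \frac{n}{n+R} \binom{n+R}{n} + \frac{nm}{R+1}.
\]
Here
\[
\binom{n+R}{n} \le \Big(\frac{n+R}{n+s}\Big)^n \binom{n+s}{n} \le (3/4)^n m,
\]
and $(n+1)(3/4)^n \le 2$. So $\eta \le 1 + 3nm/(R+1) \le 1 + 6nm/s$. Finally, $m < \binom{n+s+1}{n} \le (6s/n)^n$, whence $\eta \le 1 + 36m^{1-1/n}$.
\end{proof}

\section{Coin systems and the tuning of a staircase}\label{sec:coins}

In this section, we show that a sequence of staircases whose corner counts rise in moderate steps yields an unbroken interval in $A(e,m)$.

\begin{defn}
A \emph{coin system} consists of positive integers $g_1 < \cdots < g_n$ and a preference order on $\NN^n$. The \emph{value} of $z$ is $\sum z_i g_i$. The most preferred vector of each value is \emph{optimal}, and we require the unit vectors to be optimal. The optimal vectors of value less than $N$ form a staircase $\Delta(N)$.

If $g_1 = 1$ and $N > g_n$, we call $\Delta = \Delta(N)$ a \emph{coin staircase}. It has $N$ elements, and its \emph{excess} is
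\[
\ex(\Delta) = b(\Delta) - \tbinom{n+1}2.
\]
\end{defn}

We specify preference orders by successive criteria, with any remaining ties broken lexicographically. The next proposition lays two coin staircases around $\ZZ_m$ in opposite directions and fills the space between them with new atoms. Taking one coin staircase to be a single chain and the other to be empty of coins is the idea behind the family in~\cite{rosales}.

\begin{prop}\label{p:wedge}
Let $\Delta$ and $\Delta'$ be coin staircases with $n$ and $n'$ coins and with $N$ and $N'$ elements. Let $f \ge 0$, $e = n + n' + f + 1$ and $m = N + N' + f - 1$. Then
\[
\tbinom e2 + \ex(\Delta) + \ex(\Delta') \in A(e,m).
\]
\end{prop}

\begin{proof}
Give a coin $g$ of $\Delta$ the residue $g$ and the weight $g/(N - \frac12)$. Give a coin $g'$ of $\Delta'$ the residue $-g'$ and the weight $g'/(N' - \frac12)$. Add $f$ more coordinates, each of weight $1$, with residues $N, \ldots, N+f-1$. Break ties using the two preference orders.

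Consider a vector of weight at most $1$ that is not one of the $f$ new unit vectors. It involves only coins, with total values $t < N$ from $\Delta$ and $t' < N'$ from $\Delta'$. Its residue is $t - t' \in (-N', N)$. The integers in this interval represent each of the other $m - f$ residues once. For a given $t - t'$, the weight is least exactly when $t = 0$ or $t' = 0$, and it is then less than $1$.

So the staircase of these data is the union of $\Delta$, $\Delta'$ and the $f$ new unit vectors, in three separate blocks of coordinates. Its corners are those of $\Delta$, those of $\Delta'$, and the $\binom e2 - \binom{n+1}2 - \binom{n'+1}2$ vectors of length $2$ not supported within one of the first two blocks. Now apply Lemma~\ref{l:realize}.
\end{proof}

\begin{lemma}\label{l:gadget}
For all integers $x \ge 0$ and $N \ge (x+5)^2$, there is a coin staircase with $4$ coins, $N$ elements, and excess $x$.
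\end{lemma}

\begin{proof}
If $x$ is even, write $x = 2k - 4$ and put $j = 1$. If $x$ is odd, write $x = 2k - 5$ and put $j = k$. Then $k \ge 2$, and $G = N - j \ge k(k+1)$. Use the coins $1, k, k+1, G$. Prefer larger $z_4$, then smaller $z_1$, then smaller $z_3$.

First consider vectors with $z_4 = 0$, and omit that coordinate. None of the $k+2$ vectors
\begin{equation}\label{eq:gadget}
(1,1,0) \qquad \text{and} \qquad (k-i, 0, i) \quad \text{for } 0 \le i \le k
\end{equation}
is optimal, since they can be replaced by $(0,0,1)$ and $(0,i+1,0)$. The vectors lying above none of them are the $(0,z_2,z_3)$ with $z_3 < k$, and the $(z_1,0,z_3)$ with $z_1 > 0$ and $z_1 + z_3 < k$. Write a value as $qk + r$ with $0 \le r < k$. The first family contains one vector of each value with $q \ge r$, and the second contains one of each value with $q < r$. So the optimal vectors of value less than $G$ are exactly those in the two families.

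All the vectors~\eqref{eq:gadget} are corners, since $G \ge k(k+1)$. A member of the two families with value at least $G$ has $z_1 = 0$ and $z_2 > 0$, so it is a corner exactly when its value is less than $G + k$. This makes $2k+2$ corners with $z_4 = 0$.

The elements of $\Delta(N)$ with $z_4 > 0$ are the $\eps_4 + i\eps_1$ with $0 \le i < j$. The corners with $z_4 > 0$ are therefore $\eps_2 + \eps_4$, $\eps_3 + \eps_4$, $2\eps_4$ and, only when $j = 1$, also $\eps_1 + \eps_4$. The total is $2k + 6$ or $2k + 5$, which equals $x + \binom52$ in both cases.
\end{proof}

\begin{prop}\label{p:tuning}
Let $D \ge 0$ and $m \ge \max(2e, 4(D+5)^2)$. Let $\Delta_0, \ldots, \Delta_p$ be coin staircases, each with at most $e-5$ coins and at most $m/4$ elements, such that $\ex(\Delta_{i+1}) \le \ex(\Delta_i) + D$ for all $i$. Then $A(e,m)$ contains every integer $\eta$ with
\[
\ex(\Delta_0) \le \eta - \tbinom e2 \le \ex(\Delta_p).
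\]
\end{prop}

\begin{proof}
Take the largest $i$ for which $x = \eta - \binom e2 - \ex(\Delta_i)$ is non-negative. Then $x \le D$. If $\Delta_i$ has $n$ coins, put $f = e - 5 - n$ and
\[
N' = m + 1 - |\Delta_i| - f \ge m/4 \ge (x+5)^2.
\]
Lemma~\ref{l:gadget} gives a coin staircase $\Delta'$ with $4$ coins, $N'$ elements and excess $x$. Apply Proposition~\ref{p:wedge} to $\Delta_i$ and $\Delta'$.
\end{proof}

\section{Two intervals of attainable cardinalities}\label{sec:intervals}

We begin with the values below $\binom e2$. The staircases used here are those of iterated gluings of max embedding dimension semigroups.

\begin{thm}\label{t:few}
Suppose $1 \le p \le e-5$ and $m \ge 4\max(e^2, (1 + e/p)^p)$. Then $A(e,m)$ contains every integer $\eta$ with $2e^2/p + 4e \le \eta \le \binom e2$.
\end{thm}

\begin{proof}
Let $n = e-5$, and write $n = a_1 + \cdots + a_p$ with each $a_i \ge 0$. Put $P_i = (a_1+1) \cdots (a_{i-1}+1)$. Let the $i$-th group of coins be $P_i, 2P_i, \ldots, a_iP_i$. Prefer fewer coins from the first group, then fewer from the second, and so on.

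In a vector of value less than $P_{p+1}$, two coins of group $i$ can be exchanged for at most one coin of that group and possibly a coin $P_{i+1}$ from a later group. So an optimal vector uses at most one coin from each group, and it is the mixed radix expansion of its value. Thus $\Delta(P_{p+1})$ has $\sum_i \binom{a_i+1}2$ corners. It has at most $(1 + n/p)^p \le m/4$ elements, by the inequality of the means.

Start with the $a_i$ as equal as possible, which gives at most $\frac n2(\frac np + 2) \le 2e^2/p$ corners. Move one coin at a time into the first group until $a_1 = n$, when the excess is $0$. Each move adds at most $n$ corners. Since $\binom e2 - \binom{n+1}2 = 4e - 10$, the claim follows from Proposition~\ref{p:tuning} with $D = n$.
\end{proof}

\begin{cor}\label{c:few}
The set $A(e,m)$ contains every integer $\eta$ with $100L \le \eta \le \binom e2$.
\end{cor}

\begin{proof}
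We may assume $100L \le \binom e2$, so $e > 200$. Let $y = e/\log m$. If $m < 4e^2$, then $\log m \le 3\log e$ and $y \ge e^{1/3}$, which gives $L \ge e^2/9$, a contradiction. So $m \ge 4e^2$.

Put $z = L/e = 1 + y\log(1+y)$ and $p = \lfloor e/(20z) \rfloor$. Since $e/(20z) \ge 10$, we have $e/(40z) \le p \le e - 5$. From $y \le 2z$ and $z \le (1+y)^2$ we get
\[
2y \log(1 + 20z) \le 2y\log 21 + 4y\log(1+y) \le 20z.
\]
As $p\log(1 + e/p)$ increases with $p$, it follows that
\[
p\log(1 + e/p) \le \frac{e}{20z}\log(1 + 20z) \le \frac{e}{2y} = \frac{\log m}2 \le \log\frac m4.
\]
So Theorem~\ref{t:few} applies, and $2e^2/p + 4e \le 84L$.
\end{proof}

\begin{remark}
Let $M(e,\eta)$ be the least $M \ge e$ such that $\eta \in A(e,m)$ for all $m \ge M$. Determining $M(e,\eta)$ is \cite[Question~7.9]{source}. For $8e \le \eta \le \binom e2$, Theorem~\ref{t:lower} and Theorem~\ref{t:few} with $p = \lceil 4e^2/\eta \rceil$ show that $\log M(e,\eta)$ is within an absolute constant factor of $(e^2/\eta)\log(\eta/e)$.
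\end{remark}

We turn to the values above $\binom e2$. Moscariello and Sammartano~\cite{ms} obtain many relations from a set whose pairwise sums are distinct. We use sums of $k$ terms, and we only ask that most of them be distinct. This lets a random choice come within a factor polynomial in $k$ of the optimum.

\begin{thm}\label{t:many}
Let $k, q \ge 2$ and $1 \le n \le e-6$ be integers, and let $B = \binom{n+k-1}{k}$. If $m \ge \max(2e, 4q(k+1)^3B)$, then $A(e,m)$ contains every integer $\eta$ with
\[
\binom e2 \le \eta \le \Big(1 - \frac1q\Big)\binom{n+k}{k+1}.
\]
\end{thm}

\begin{proof}
Let $H = q(k+1)B$, and choose $h_1, \ldots, h_n$ independently and uniformly from $\{0, \ldots, H-1\}$. Call $u \in \NN^n$ of length $k$ \emph{isolated} if $h \cdot u \ne h \cdot u'$ for every other $u'$ of length $k$. Call $c \in \NN^n$ of length $k+1$ \emph{good} if $c - \eps_i$ is isolated for all $i \in \supp(c)$.

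For $u \ne u'$, the event $h \cdot u = h \cdot u'$ has probability at most $1/H$. So a given $c$ fails to be good with probability at most $(k+1)B/H = 1/q$. Fix an outcome with at least $(1 - \frac1q)\binom{n+k}{k+1}$ good vectors.

Let $g = kH$. Take as coins the number $1$ and the distinct numbers among the $g + h_i$, which we call \emph{large}. Prefer vectors that use the coin $1$ fewer times. Each large coin is less than $2g$, so the unit vectors are optimal. Consider the coin staircases $\Delta(N)$ for $2g \le N \le (k+1)g$. They have at most $n+1$ coins and at most $m/4$ elements. Adding one element removes one corner and creates at most $n+1$, so we may take $D = n$ in Proposition~\ref{p:tuning}. Its hypothesis holds because $m \ge 216\binom{n+1}2 \ge 4(n+5)^2$.

In $\Delta(2g)$, each pair of large coins is a corner. The other corners are one multiple of $\eps_1$ and, for each large coin $\eps_i$, at most one vector $\eps_i + j\eps_1$. So $\ex(\Delta(2g)) \le 0$.

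A sum of $j \le k$ large coins lies in $[jg, (j+1)g)$. So if $u$ is isolated, no other sum of large coins has the same value, and $u$ lies in $\Delta((k+1)g)$. A good vector has value at least $(k+1)g$, and is therefore a corner of $\Delta((k+1)g)$. Distinct good vectors give distinct corners, since no isolated vector involves a repeated $h_i$. Hence
\[
\ex(\Delta((k+1)g)) \ge (1 - \tfrac1q)\tbinom{n+k}{k+1} - \tbinom e2,
\]
and Proposition~\ref{p:tuning} completes the proof.
\end{proof}

\begin{cor}\label{c:many}
There are absolute constants $e_0$ and $c > 0$ with the following property. Let $e \ge e_0$, $2 \le k \le \lambda + 1$, and $X = \min(m, \binom{e+k-2}{k})$. Then $A(e,m)$ contains every integer $\eta$ with $\binom e2 \le \eta \le cX^{1+1/k}/k^3$.
\end{cor}

\begin{proof}
If $m < 2e$, the range is empty for large $e$, so assume $m \ge 2e$. Write $B(j) = \binom{j+k-1}{k}$, and let $n \le e-6$ be largest with $8(k+1)^3B(n) \le m$. We have $B(\lceil k/4 \rceil) \le 2^{5k/4}$, while $m \ge \max(e_0, 3^{k-2})$ by~\eqref{eq:lambda}. Since $2^{5/4} < 3$ and $k \le e-1$, taking $e_0$ large ensures that $n$ exists and that $n \ge k/4$.

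Thus $B(j+1)/B(j) = 1 + k/j \le 5$ for $j \ge n$. If $n = e-6$, then $B(n) \ge 5^{-5}B(e-1)$. Otherwise $B(n) > m/(40(k+1)^3)$. In both cases $B(n) \ge c_1X/k^3$ for an absolute constant $c_1 > 0$. Since $B(n) \le (3(n+k)/k)^k$, we have
\[
\binom{n+k}{k+1} = \frac{n+k}{k+1}B(n) \ge \frac16 B(n)^{1+1/k}.
\]
The quantity $(c_1/k^3)^{1/k}$ is bounded away from $0$, so Theorem~\ref{t:many} with $q = 2$ gives the claim.
\end{proof}

\section{Attainable cardinalities in large multiplicity}\label{sec:large}

When $m$ is very large compared to $e$, every atom affects the exponent of $m$ in $U$, and we cannot spare the coins used for tuning. We instead use a single atom of residue $-1$ to fill all the unused residues, as in the $4$-generated family of \cite[Theorem~6.3]{source}. We then arrange that $\eta$ rises by at most one at each step.

Fix a coin system $g_1 < \cdots < g_n$, and let $T$ be the set of its values. For a nonzero optimal vector $z$, let $\delta(z)$ be the distance from its value to the preceding element of $T$, and set $\delta(0) = \infty$. Call an optimal vector $z$ \emph{special} if $\delta(z) < \delta(z - \eps_i)$ for all $i \in \supp(z)$. In particular, $0$ is special. For $N \in T$, define
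\[
\eta_N = b(\Delta(N+1)) + \#\{z \in \Delta(N+1) : z \text{ is special}\}.
\]

\begin{lemma}\label{l:fill}
If $N \in T$, $N \ge g_n$ and $m > 2N+1$, then $\eta_N \in A(n+2,m)$.
\end{lemma}

\begin{proof}
Give each coin $g_i$ the residue $g_i$ and the weight $g_i$. Add one coordinate with residue $-1$ and weight $\theta = (2N+1)/(2m - 2N - 1) < 1$. Fix $v \in [1,m]$ and a vector $(z,j)$ of residue $v$. If $z$ has value $t$, then $t - j = v + qm$ for some $q \in \ZZ$.

If $q < 0$, the weight is at least $\theta(m-v)$, with equality only for $(0, m-v)$. If $q > 0$, the weight exceeds $m$, so it is not minimal. If $q = 0$, the weight is $(1+\theta)t - \theta v$. This increases with $t$, and it is less than $\theta(m-v)$ when $t \le N$ and greater otherwise.

So for $v > N$ the chosen vector is $(0, m-v)$. For $v \le N$ it is $(z, t-v)$, where $t$ is the least element of $T$ with $t \ge v$ and $z$ is optimal of value $t$. The staircase of these data therefore consists of the $(0,j)$ with $j < m - N$ and the $(z,j)$ with $0 \ne z \in \Delta(N+1)$ and $j < \delta(z)$. It contains all unit vectors.

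The corners with $j = 0$ are those of $\Delta(N+1)$. Since $m - N > \delta(z)$ for all nonzero $z \in \Delta(N+1)$, there is one corner $(z,j)$ with $j > 0$ for each special $z \in \Delta(N+1)$, and there are no others. Now apply Lemma~\ref{l:realize}.
\end{proof}

\begin{thm}\label{t:large}
Let $n = e - 2 \ge 2$. If $\eta \ge 6n2^n$ and $m \ge 192\,n\,\eta^{n/(n-1)}$, then $\eta \in A(e,m)$.
\end{thm}

\begin{proof}
Let $p = n-2$ and $\kappa = (\eta/(12n))^{1/(n-1)}$, so that $\kappa \ge 2$. Choose integers $k_1, \ldots, k_p \in \{\lfloor \kappa \rfloor, \lceil \kappa \rceil\}$ whose product $H$ satisfies $\kappa^p/2 \le H \le \kappa^p$. This is possible because raising one $k_i$ multiplies $H$ by at most $3/2$. Put
\[
H_i = k_1 \cdots k_{i-1}, \qquad
\ell_0 = 2 + 2\sum_i (k_i - 1), \qquad
\ell_1 = \ell_0 + \lceil \eta/H \rceil,
\]
and $g = (\ell_1+1)H$. Then $\ell_0 \le 2n\kappa$, so $6\ell_0H \le \eta$.

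We use the $n$ coins
\[
g, \quad g + H, \quad 2g + H_1, \quad \ldots, \quad 2g + H_p.
\]
Write vectors as $z = (a_1, a_2, u)$ with $u \in \NN^p$. Prefer smaller $u_1$, then smaller $u_2$, and so on. The value of $z$ is $\ell g + o$, where $\ell = a_1 + a_2 + 2|u|$ is its \emph{level} and $o = a_2H + \sum u_iH_i \le \ell H$ is its \emph{offset}. Call $z$ \emph{reduced} if $u_i < k_i$ for all $i$.

Since $k_i(2g + H_i)$ equals $(2k_i - 2)g + (2g + H_{i+1})$ for $i < p$, and $(2k_p - 1)g + (g + H)$ for $i = p$, every optimal vector is reduced. A value less than $(\ell_1+1)g$ determines the level and the offset, and these determine a reduced vector. So in levels up to $\ell_1$, the optimal vectors are exactly the reduced ones. This includes the unit vectors.

We claim that a special vector of level at most $\ell_1$ has $a_2 \le 1$. Indeed, the offsets of size at least $H$ among reduced vectors of level $\ell$ are exactly the offsets in level $\ell - 1$, increased by $H$. If $a_2 \ge 2$, then $z - \eps_2$ has positive offset, so the element of $T$ preceding its value lies in the same level. Hence $\delta(z) = \delta(z - \eps_2)$, and $z$ is not special.

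Let $N$ run through the elements of $T$ from $N_0 = \ell_0(g+H)$ to $N_1 = \ell_1(g+H)$. Each step adds one vector $z$ to $\Delta(N+1)$, and $z$ ceases to be a corner. A new corner has the form $z + \eps_i$. Its $i$-th coin must be no larger than any coin used in $z$, since otherwise some $z + \eps_i - \eps_j$ would have a larger value than $z$. The level of $z$ exceeds $\ell_0$, so $a_1 + a_2 \ge 3$. If $a_1 > 0$, there is at most one new corner. If $a_1 = 0$, there are at most two, but then $z$ is not special. In either case, $\eta_N$ increases by at most $1$.

The staircase $\Delta(N_0+1)$ consists of the reduced vectors of level at most $\ell_0$. It has at most $p$ non-reduced corners. Its reduced corners have $a_1 + a_2 > 0$ and hence level $\ell_0 + 1$, so there are at most $(\ell_0+2)H$ of them. By the claim, it has at most $2(\ell_0+1)H$ special elements. Thus
\[
\eta_{N_0} \le p + (3\ell_0 + 4)H \le 6\ell_0H \le \eta.
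\]
On the other hand, every reduced vector of level $\ell_1 + 1$ is a corner of $\Delta(N_1+1)$. Each of the $H$ choices of $u$ gives at least $\ell_1 - \ell_0$ of these, so $\eta_{N_1} \ge \eta$. Therefore $\eta_N = \eta$ for some $N \in T$ between $N_0$ and $N_1$.

It remains to check the hypotheses of Lemma~\ref{l:fill}. Every coin is at most $N_0$, since $\ell_0 \ge 2$. From $\eta/H \ge 6\ell_0 \ge 12$ we get $\ell_1 + 2 \le 2\eta/H$, so
\[
2N_1 + 1 = 2\ell_1(\ell_1+2)H + 1 < \frac{8\eta^2}{H} \le \frac{16\eta^2}{\kappa^{n-2}} = 192\,n\,\eta\kappa \le m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part~(a) is Corollary~\ref{c:lower} and Theorem~\ref{t:upper}. For part~(b), we have $\binom e2 \in A(e,m)$ by~\cite{rosales}, and Corollary~\ref{c:few} handles the smaller values. So let $\binom e2 < \eta \le U/(C\lambda^3)$, where $C$ is large. Let $e_0$ and $c$ be as in Corollary~\ref{c:many}. Enlarge $e_0$ so that $c\,3^{n-1}/n^3 \ge 6n2^n$ whenever $n \ge e_0 - 2$.

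Suppose first that $s \le e-2$, so $\lambda = s$. If $e < e_0$, then $m$ and $U$ are bounded, and no such $\eta$ exists. Let $e \ge e_0$. If the second term of $U$ is the larger one, apply Corollary~\ref{c:many} with $k = s+1$, for which $X = m$. If the first term is the larger one, then $s \ge 2$, because that term is $\binom e2$ when $s = 1$. Apply Corollary~\ref{c:many} with $k = s$, for which $X = \binom{e+s-2}{s}$ and
\[
\binom{e+s-1}{s+1} = \frac{e+s-1}{s+1}X \le \frac{e+s-2}{s}X \le X^{1+1/s}.
\]

Now suppose $s > e-2$, and let $n = \lambda = e-2$. Theorem~\ref{t:large} covers all $\eta$ with $6n2^n \le \eta \le U/(192n)$, so assume $\eta < 6n2^n$. If $e \ge e_0$, apply Corollary~\ref{c:many} with $k = n$, for which $X = \binom{2n}n \ge 3^{n-1}$. If $e < e_0$, only finitely many pairs $(e,\eta)$ remain. By \cite[Proposition~7.8]{source}, any $\eta \ge e-1$ lies in $A(e,m)$ for all sufficiently large $m$. Since $m \ge U \ge C$, a large enough $C$ covers these pairs.
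\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:polynomial}]
For large $e$ we have $s = \lambda = k$. Moreover $L \sim e^2/\alpha$, and $U$ has order $e^\beta$, so the first claims follow from Theorem~\ref{t:main}. If $k < \alpha < k + \frac1{k+2}$, then $U \sim e^{k+1}/(k+1)!$, and $\max A(e,m) \le U$ by Theorem~\ref{t:upper}. For $k = 1$ this is asymptotic to $\binom e2$. For $k \ge 2$, Theorem~\ref{t:many} applies with $n = e-6$ and any fixed $q$, once $e$ is large.
\end{proof}

\section{Some open questions}\label{sec:open}

The main gap left by Theorem~\ref{t:main} is the factor $\lambda^3$.

\begin{question}
Is $\max A(e,m)$ within an absolute constant factor of $U$?
\end{question}

This question is tied to coding theory. Suppose a sublattice of $\ZZ^p$ with cyclic quotient of order $m$ packs $\ell_1$-balls of radius $k \ge 1$. Apply Lemma~\ref{l:realize} to the residues of the $2p$ vectors $\pm\eps_i$, all with weight $1$. All but at most $m$ of the points of norm $k+1$ become corners, so dense packings give numerical semigroups with many relations. An improved upper bound would therefore restrict the density of such packings, for which even perfect density was excluded only recently~\cite{chl}.

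At the lower end, the constants in Theorems~\ref{t:lower} and~\ref{t:few} are far apart. When $\log m$ is much larger than $\log e$ and much smaller than $e$, the balanced staircases in the proof of Theorem~\ref{t:few} can be chosen to have about $L/2$ corners.

\begin{question}
Is $\min A(e,m)$ asymptotic to $L/2$ in this range?
\end{question}

Finally, $A(e,m)$ need not be an interval: by \cite[Section~7]{source}, the set $A(7,13)$ contains $21$ and $25$ but not $24$. Theorem~\ref{t:main} confines any gaps to the two ends.

\begin{question}
As $e + m \to \infty$, does $A(e,m)$ contain every integer between $(1 + o(1))\min A(e,m)$ and $(1 - o(1))\max A(e,m)$?
\end{question}

\end{document}
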